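# Identification through heteroskedasticity with unknown nonlinear impact functions: two regimes suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A structural vector autoregression is studied in which each shock moves the variables along an unknown smooth curve, so that its impact may depend on its sign, its size, and the state of the economy. The impacts add up, and the shocks are Gaussian with regime-dependent variances. A shock and its whole impact curve are shown to be identified whenever no other variance changes in the same proportion. This is exactly the condition of the linear model. Two regimes suffice for any number of variables, and no genericity assumption is made. Allowing one interaction between shocks destroys the result. Unobserved regimes and unknown shock distributions are also treated.

## 1 Introduction

Changes in volatility are widely used to identify macroeconomic shocks. If the shocks enter linearly, a shock is identified as soon as its variance does not change in proportion to that of another shock, and two regimes are enough (Sentana and Fiorentini, 2001; Rigobon, 2003; Lanne, Lütkepohl, and Maciejowska, 2010; see Milunovich, 2026, for a recent account). Virolainen (2020) carries this argument over to a Gaussian mixture vector autoregression in order to study whether the effects of monetary policy depend on the sign and size of the shock and on the state of the economy. In that model, however, the impact is still linear in the shock, and the relative impact responses are fixed. Sign and size asymmetries arise only through later regime switches.

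Linearity has appeared essential. Kolesár and Plagborg-Møller (2025) show that identification through heteroskedasticity can break down when the structural function is nonlinear. The method thus seems to require assuming away, on impact, the asymmetries that one wants to measure.

This paper shows that additivity of the impacts can replace linearity. We replace each column of the impact matrix by an unknown smooth curve, which may depend freely on the lagged variables. Theorem 1 shows that a shock and its curve are identified, up to the sign of the shock, under the same condition on the variances as in the linear model. When every shock changes variance, the result holds for every smooth invertible additive model, with no exceptional set. When some shocks are homoskedastic, we also use a standard deconvolution condition. Generalized impulse responses are then identified for every sign, size, and horizon.

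Additivity cannot be dropped. With two regimes, allowing an interaction between two shocks whose variances move in the same direction destroys their identification, whatever the true curves are. We also extend Theorem 1 to two unobserved regimes. For unknown shock distributions, we show that identification can fail only for curves that solve algebraic differential equations of the first order.

The closest nonlinear results need more regimes, more variables, or another source of variation. For unrestricted structural functions of $d$ shocks, Hyvärinen and Morioka (2016) use at least $d+1$ regimes, and Hyvärinen, Sasaki, and Turner (2019) use $2d+1$. Morioka, Hälvä, and Hyvärinen (2021) and Virolainen (2026) develop this approach for autoregressions, the latter requiring $2d+1$ values of an observed exogenous variable. By comparison, the application in Virolainen (2020) has four variables and two regimes. Lachapelle et al. (2023) identify additive maps when the first and second derivatives of the curves are linearly independent, which requires twice as many variables as shocks. Duffy and Mavroeidis (2026) allow interactions, but they require a contemporaneous map that is common to all states and use the lags as location shifters. Our argument works at a single state, and neither model contains the other.

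The proof rests on a link to classical geometry. The graph of the log-likelihood ratio of two regimes is a sum of curves, and an observationally equivalent structure writes it as such a sum in a second way. Lie and Wirtinger showed that hypersurfaces with this property come from algebraic curves (see Griffiths, 1976; Little, 1983). We prove a power series form of this principle that needs neither analyticity nor general position, adapting the trace argument for the converse of Abel's theorem (see Henkin and Passare, 1999). We then show that the Gaussian density eliminates the remaining algebraic cases, by an argument in the manner of the Kolchin–Ostrowski theorem (Kolchin, 1968). A differential equation makes the conclusion global.

Section 2 describes the reduced form. Section 3 introduces the structural model and states the identification results. Section 4 treats impulse responses, and Section 5 summarizes. The proofs are in Appendix A.

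## 2 Reduced form model

Let $y_t$ be a $d$-dimensional time series, $d\ge2$, and call $\boldsymbol y_{t-1}=(y_{t-1},\dots,y_{t-p})$ the state. Let $\mathcal F_{t-1}$ denote the observed history and $s_t\in\{1,\dots,M\}$ the regime. The conditional density of $y_t$ is
$$
\sum_{m=1}^M\alpha_{m,t}\,q_m(y\mid \boldsymbol y_{t-1}),\qquad \alpha_{m,t}=\mathrm P(s_t=m\mid\mathcal F_{t-1}).\tag{2.1}
$$
No functional form is imposed on the mixing weights $\alpha_{m,t}$.

We study identification at a fixed state and omit the state from the notation. If the regimes are observed and each can occur at this state, the regime densities $q_1,\dots,q_M$ are known in the population. We assume this except in Section 3.3, where they are recovered from mixtures.

## 3 Structural model with nonlinear impact functions

### 3.1 The model setup

The structural model is
$$
y_t=f(e_t)=\mu+\sum_{i=1}^d\psi_i(e_{it}),\qquad e_t\mid (s_t=m,\mathcal F_{t-1})\sim N(0,\Lambda_m),\tag{3.1}
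$$
where $\Lambda_m=\operatorname{diag}(\lambda_{m1},\dots,\lambda_{md})$ is positive definite and $\Lambda_1=I_d$. The vector $\mu$ and the impact curves $\psi_i:\mathbb R\to\mathbb R^d$ are unknown and may depend on the state in any way. Throughout, smooth means infinitely differentiable.

**Assumption 1.** *The curves $\psi_i$ are smooth, $\psi_i(0)=0$, and $f$ is a diffeomorphism of $\mathbb R^d$ onto itself.*

The linear model is the case $\psi_i(x)=b_ix$ with $B=[b_1:\dots:b_d]$ nonsingular. A simple nonlinear example is $\psi_i(x)=b_ix+c_i(\sqrt{1+x^2}-1)$, whose slope moves from $b_i-c_i$ for large negative shocks to $b_i+c_i$ for large positive ones. It satisfies Assumption 1 if $\|B^{-1}[c_1:\dots:c_d]\|<1$.

Normality in the first regime is a choice of units, because a smooth monotone transformation of a shock can be absorbed in its curve. The substantive distributional assumptions are that the shocks are independent within regimes and that a regime change rescales their normal scores.

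We call $(\lambda_{2i},\dots,\lambda_{Mi})$ the *variance profile* of shock $i$. The shock is *homoskedastic* if all these numbers equal one. Let $O$ be the set of homoskedastic shocks.

**Assumption 2.** *The characteristic function of $\sum_{i\in O}\psi_i(e_{it})$ is nonzero on a dense set.*

This holds trivially if $O$ is empty. It also holds if the curves with $i\in O$ grow at most quadratically, since the characteristic function is then analytic.

Two structures of the form (3.1) that satisfy Assumption 1 are *observationally equivalent* if they have the same regime densities. We mark the second structure with tildes and write its shocks as $z=\tilde f^{-1}(f(e))$. Shock $j$ is *identified* if, for every observationally equivalent structure, there are an index $k$ and a sign $\iota\in\{-1,1\}$ such that
$$
z_k=\iota e_j\ \text{ for all } e\in\mathbb R^d,\qquad \tilde\psi_k(\iota x)=\psi_j(x)\ \text{ for all } x\in\mathbb R .
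$$
The second structure is not required to satisfy Assumption 2 or any condition on its variances.

### 3.2 Identification of the shocks

The Jacobian of $f$ cancels from the ratio of two regime densities, so that
$$
\log\frac{q_m(f(e))}{q_1(f(e))}=\text{constant}+\frac12\sum_{i=1}^d\Big(1-\frac1{\lambda_{mi}}\Big)e_i^2 .\tag{3.2}
$$
Hence both the variables and the log-likelihood ratio are additive in the shocks of either structure. The following definition isolates this situation.

Let $\Psi(e)=\sum_{i=1}^n\psi_i(e_i)$ and $\tilde\Psi(z)=\sum_{i=1}^n\tilde\psi_i(z_i)$ be smooth embeddings of $\mathbb R^n$ onto the same closed submanifold of $\mathbb R^d$, with $\psi_i(0)=\tilde\psi_i(0)=0$. Put $g=\tilde\Psi^{-1}\circ\Psi$. We call $(\Psi,\tilde\Psi)$ a *matched pair* if, for $z=g(e)$,
$$
\prod_{i=1}^n p_i(e_i)=|\det Dg(e)|\prod_{i=1}^n\tilde p_i(z_i),\qquad \sum_{i=1}^n\ell_i(e_i)=\sum_{i=1}^n\tilde\ell_i(z_i).\tag{3.3}
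$$
Here $p_i,\tilde p_i$ are positive smooth densities, and $\ell_i,\tilde\ell_i$ are smooth functions that vanish to exactly second order at zero. The pair is *Gaussian* if all the densities are standard normal and $\ell_i(x)=\tilde\ell_i(x)=\gamma_ix^2/2$ with $\gamma_i\ne0$.

For a Gaussian pair, the second identity in (3.3) shows that $Q=Dg(0)$ satisfies $Q^\top\Gamma Q=\Gamma$, where $\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_n)$. Montagna (2025) uses such Hessian identities, from several environments, to recover causal graphs. Two regimes give only one such identity. The linear theory obtains a second, $Q^\top Q=I_n$, from the first regime. In the nonlinear model, the Hessian of the first regime's log-density also contains unknown higher derivatives of the curves. The main step of the paper is that orthogonality nevertheless survives.

**Lemma 1.** *For every Gaussian matched pair, $Dg(0)$ is an orthogonal matrix.*

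The next lemma turns information at the origin into information on a whole curve. It does not use normality.

**Lemma 2.** *Consider a matched pair such that the off-diagonal entries in the $j$th row and the $j$th column of $Dg(0)$ are zero. Then there is a diffeomorphism $\eta$ of $\mathbb R$ that carries the density $p_j$ to $\tilde p_j$ and satisfies $\psi_j=\tilde\psi_j\circ\eta$ and $\ell_j=\tilde\ell_j\circ\eta$.*

These lemmas lead to the main result.

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold. If the variance profile of shock $j$ differs from that of every other shock, then shock $j$ is identified. In particular, if $M=2$ and $\lambda_{21},\dots,\lambda_{2d}$ are distinct, all the shocks and all the impact curves are identified up to the ordering and signs of the shocks.*

The condition on the profiles is Condition (1) in Proposition 2 of Virolainen (2020), and ties among the other shocks are allowed. Giving an identified shock an economic label still requires outside information, such as the signs of its effects. Linearity, symmetry, and zero impact restrictions are restrictions on identified functions, so none of them has to be maintained for identification.

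Neither the condition on the profiles nor additivity can be removed.

**Proposition 1.** *(i) If shocks $i\neq j$ have the same variance profile, there is a structure with these variances in which shock $j$ is not identified.*

*(ii) Let $M=2$, $i\ne j$, and $(\lambda_{2i}-1)(\lambda_{2j}-1)>0$. For every structure satisfying Assumption 1, there is a smooth diffeomorphism*
$$
\tilde f(z)=\mu+\psi_{ij}(z_i,z_j)+\sum_{k\ne i,j}\psi_k(z_k)
$$
*that generates the same regime densities from the same shock distributions, although none of its shocks is a function of $e_j$ alone.*

The proof of (ii) uses a measure-preserving transformation in the spirit of Hyvärinen and Pajunen (1999).

### 3.3 Identification of the shocks under unobserved regimes

With unobserved regimes, the data reveal only the mixtures (2.1). The classical identifiability of Gaussian mixtures does not apply, because the densities $q_m$ are nonparametric. Variation in the mixing weights can be used instead.

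**Proposition 2.** *Let $M=2$ and $\Lambda_2\neq I_d$, and suppose that Assumption 1 holds. Suppose that two histories with the same state have different mixing weights. Then any two-regime structure satisfying Assumption 1 that generates the same two conditional densities has the same regime densities, up to interchanging the regimes.*

Theorem 1 then applies once the regimes are labelled. The weights need not be known, and they need not approach zero or one. In a Markov switching model, for example, they vary with lags beyond those in the state.

If the model specifies that $\mu$ is affine in the state and that the curves do not depend on the state, the two histories need not share a state. Indeed, the slope of $\mu$ is then the only matrix $A$ for which the conditional laws of $y_t-A\boldsymbol y_{t-1}$ form a tight family, and it can be removed first. In this case the weights may be any nonconstant function of the state, such as the density ratios of Kalliovirta, Meitz, and Saikkonen (2016).

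### 3.4 Identification of the shocks under unknown distributions

Let there now be two observed regimes in which the shocks are independent with unknown positive smooth densities $p_{mi}$. A shock can then be identified only up to a monotone transformation.

Put $\ell_i=\log(p_{2i}/p_{1i})$. A change in volatility typically gives $\ell_i$ an interior extremum. We assume that each $\ell_i$ has a nondegenerate critical point, which we place at zero. Call shock $j$ *algebraic* if, for every coordinate $\psi_{jk}$ of $\psi_j$, the function $u=\psi_{jk}'/\ell_j'$ satisfies
$$
P(u,\,u'/\ell_j')=0\tag{3.4}
$$
for some nonzero polynomial $P$, as an identity of formal Laurent series at zero.

**Theorem 2.** *In this setting, suppose that Assumption 1 holds and that the characteristic function of $q_1$ is nonzero on a dense set. Then every shock that is not algebraic is identified up to a monotone transformation, among all structures that satisfy Assumption 1 and have independent shocks with positive smooth densities in each regime. If at most one shock is algebraic, all the shocks are identified in this sense.*

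Equation (3.4) is a strong restriction on an unknown function, but many parametric models satisfy it, including the linear Gaussian one. Theorem 2 therefore does not contain Theorem 1.

Some exception is unavoidable. Let $(V_1,V_2,V_3)$ be Dirichlet with parameters $(\kappa_m,\kappa_m,\kappa_m)$ in regime $m$, where $\kappa_1\ne\kappa_2$, and put $y=(\log(V_1/V_3),\log(V_2/V_3))$. The variables $e_1=\log\{V_1/(V_2+V_3)\}$ and $e_2=\log(V_2/V_3)$ are independent in both regimes (Connor and Mosimann, 1969), and
$$
y=\big(e_1+\log(1+\exp e_2),\ e_2\big).
$$
Interchanging the roles of $V_1$ and $V_2$ gives a second additive representation with different independent shocks.

## 4 Impulse response analysis

Following Koop, Pesaran, and Potter (1996), define the generalized impulse response to a shock of size $\delta$ by
$$
\mathrm{GIRF}_j(h,\delta,\mathcal F_{t-1})=\mathrm E[y_{t+h}\mid e_{jt}=\delta,\mathcal F_{t-1}]-\mathrm E[y_{t+h}\mid\mathcal F_{t-1}],\tag{4.1}
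$$
whenever the expectations exist.

At any state where Theorem 1 applies, $e_{jt}$ is an identified function of $y_t$ once its sign is normalized. Both terms in (4.1) are then determined by the law of the observed process. The responses are thus identified for all $h$ and $\delta$, without restrictions on how the shock propagates. On impact, the response is $\psi_j(\delta)-\mathrm E[\psi_j(e_{jt})\mid\mathcal F_{t-1}]$.

Theorem 1 leaves no unknown transformation of the shock. Comparisons of $\delta$ with $-\delta$ or $2\delta$ therefore give the same answer in all observationally equivalent structures. Under Theorem 2, the same holds when the size of the shock is expressed as a quantile of its conditional distribution.

## 5 Summary

We showed that the variance condition of the linear model identifies Gaussian shocks whose impacts are unknown smooth curves, provided that the impacts add up and the system is invertible. Two regimes suffice in any dimension, and they may be unobserved. Sign, size, and state dependence of the impact effects are thus compatible with identification through heteroskedasticity, whereas unrestricted interactions are not when there are only two regimes.

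The results concern population distributions. They do not cover kinked curves, unknown regime-specific shifts in $\mu$, or more than two unobserved regimes, and they give no rate of estimation.

## Appendix A Proofs

### A.1 Preliminaries

Consider a matched pair. Near any point of the common submanifold, a linear map $\mathbb R^d\to\mathbb R^n$ that is injective on the tangent space is a chart. Composing all the curves with it preserves additivity and leaves $g$ unchanged. In local arguments we may therefore take $d=n$.

*Coordinates near the origin.* Number the curves and the functions $\ell_i,\tilde\ell_i$ by $a=1,\dots,2n$, giving the index $n+i$ to $\tilde\psi_i$ and $\tilde\ell_i$. Write $(x_1,\dots,x_{2n})=(e,z)$. Let $\epsilon_a=1$ for $a\le n$ and $\epsilon_a=-1$ otherwise.

Let $L(y)$ be the common value of the two sums in (3.3) at $y=\Psi(e)=\tilde\Psi(z)$. Denote its gradient by $\xi$ and its Hessian by $H$. Differentiating $L\circ\Psi$ and $L\circ\tilde\Psi$ gives
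$$
\xi^\top\psi_a'(x_a)=\ell_a'(x_a).\tag{A.1}
$$
Put $\Delta_a=\ell_a''(x_a)-\xi^\top\psi_a''(x_a)$. A second differentiation gives $D\Psi^\top H\,D\Psi=\operatorname{diag}(\Delta_1,\dots,\Delta_n)$, and likewise for $\tilde\Psi$. Since $D\Psi=D\tilde\Psi\,Dg$,
$$
Dg^\top\operatorname{diag}(\Delta_{n+1},\dots,\Delta_{2n})\,Dg=\operatorname{diag}(\Delta_1,\dots,\Delta_n).\tag{A.2}
$$

At the origin, $\xi=0$ and every $\Delta_a$ is nonzero. Hence $H$ is nonsingular and $\xi$ is a local coordinate system. By the implicit function theorem, $x_a=x_a(\xi)$ is the unique small solution of (A.1). Consequently, near the origin,
$$
x_a=0\iff\xi^\top\psi_a'(0)=0,\qquad\qquad \nabla_\xi x_a=\psi_a'(x_a)/\Delta_a.\tag{A.3}
$$

*Formal series.* In the rest of this subsection and in Section A.2, functions are replaced by their Taylor series at the origin. No convergence is assumed.

Let $\mathbb F$ be the field of formal sums $\sum_{N\ge N_0}f_N$, where $N_0\in\mathbb Z$ and each $f_N\in\mathbb R(\xi)$ is homogeneous of degree $N$. It contains $\mathbb R(\xi)$ and all power series in $\xi$. It is closed under $\partial_k=\partial/\partial\xi_k$, and the only elements annihilated by every $\partial_k$ are the real numbers. The operator $\mathcal E=\sum_k\xi_k\partial_k$ multiplies $f_N$ by $N$ and satisfies $\partial_k\mathcal E=(\mathcal E+1)\partial_k$.

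Let $\mathbb K$ be the subfield of elements of $\mathbb F$ that are algebraic over $\mathbb R(\xi)$. Differentiating a minimal polynomial shows that $\mathbb K$ is closed under each $\partial_k$.

We use one standard fact. In characteristic zero, if an element of a field is transcendental over a subfield, some derivation of the field vanishes on the subfield but not on that element.

Define
$$
u_a=\frac{\psi_a'(x_a)}{\ell_a'(x_a)}\in\mathbb F^n,\qquad \omega_a=\epsilon_a\,\mathcal E\{\ell_a(x_a)\}\in\mathbb F .
$$
By (A.1) and (A.3),
$$
\mathcal Ex_a=\ell_a'(x_a)/\Delta_a,\qquad \partial_kx_a=u_{ak}\,\mathcal Ex_a .\tag{A.4}
$$
In particular, $\omega_a\neq0$. Call the index $a$ *paired* if $u_a=u_b$ for some $b\ne a$, and let $\mathcal A$ be the set of unpaired indices.

**Lemma 3.** *(i) If $u_a=u_b$ and $a<b$, then $a=i$ and $b=n+j$ for some $i,j\le n$. The series of $z_j$ in $e$ involves only $e_i$, the series of the other coordinates of $z$ do not involve $e_i$, and $\ell_a(x_a)=\ell_b(x_b)$.*

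*(ii) If $a\in\mathcal A$, then $\omega_a$ and all the coordinates of $u_a$ belong to $\mathbb K$.*

*Proof.* (i) The columns of $D\Psi$ are linearly independent, and so are those of $D\tilde\Psi$. The two indices therefore belong to different structures, and each index has at most one partner.

The vectors $\psi_i'(e_i)$ and $\tilde\psi_j'(z_j)$ are proportional, so the only nonzero entry in column $i$ of $Dg$ is in row $j$. The off-diagonal entries of (A.2) then show that the other entries of row $j$ vanish. This proves the assertions on $z$. Setting all the coordinates of $e$ other than $e_i$ to zero in (3.3) gives $\ell_i(e_i)=\tilde\ell_j(z_j)$.

(ii) For a real polynomial $P$ in $U=(U_1,\dots,U_n)$, put
$$
T(P)=\sum_{a\in\mathcal A}\omega_aP(u_a).
$$
By (3.3) and (i), $\sum_{a\in\mathcal A}\epsilon_a\ell_a(x_a)=0$. Applying $\mathcal E$ gives $T(1)=0$.

Each term of $T(P)$ has the form $r(x_a)\mathcal Ex_a$ for a Laurent series $r$ in one variable. By (A.4),
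$$
\partial_k\{r(x_a)\mathcal Ex_a\}=(\mathcal E+1)\{r(x_a)\partial_kx_a\}=(\mathcal E+1)\{u_{ak}\,r(x_a)\mathcal Ex_a\}.
$$
Hence
$$
\partial_kT(P)=(\mathcal E+1)\,T(U_kP).
$$
If $T(P)$ has no homogeneous term of nonnegative degree, this identity shows that $T(U_kP)$ has none either. By induction, this holds for every polynomial. An element of $\mathbb F$ has only finitely many terms of negative degree, so $T(P)\in\mathbb R(\xi)$ for all $P$.

Let $\delta$ be any derivation of $\mathbb F$ that vanishes on $\mathbb R(\xi)$. Then
$$
\sum_{a\in\mathcal A}\big\{(\delta\omega_a)P(u_a)+\omega_a\nabla P(u_a)^\top\delta u_a\big\}=0 .
$$
This identity holds for all monomials $P$, and hence by linearity for all polynomials with coefficients in $\mathbb F$. The points $u_a$, $a\in\mathcal A$, are distinct, so the values and gradients of such a polynomial at these points can be prescribed freely. Thus $\delta\omega_a=0$ and, since $\omega_a\neq0$, also $\delta u_a=0$. As $\delta$ was arbitrary, these elements are algebraic over $\mathbb R(\xi)$. ∎

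### A.2 Proof of Lemma 1

Put $X_a=x_a^2$, $\gamma_{n+i}=\gamma_i$, and
$$
S=\sum_{a=1}^{2n}\epsilon_aX_a=|e|^2-|z|^2 .
$$
We show that the series $S$ is zero.

The first identity in (3.3) says that $(\det Dg)^2=\exp(-S)$. By (A.2), $(\det Dg)^2=\prod_a\Delta_a^{\epsilon_a}$. By (A.4), $\Delta_a=2\gamma_aX_a/\mathcal EX_a$.

Consider paired indices $a=i$ and $b=n+j$. Lemma 3(i) gives $\gamma_ie_i^2=\gamma_jz_j^2$, so $z_j=ce_i$ for a constant $c$. When the other coordinates of $e$ are set to zero, $\det Dg$ is therefore constant and $S=(1-c^2)e_i^2$. Hence $c^2=1$. It follows that $X_a=X_b$, $\gamma_a=\gamma_b$, and $\Delta_a=\Delta_b$. The paired indices thus cancel, and
$$
S=\sum_{a\in\mathcal A}\epsilon_aX_a,\qquad \exp(S)\prod_{a\in\mathcal A}X_a^{\epsilon_a}=\prod_{a\in\mathcal A}\Big(\frac{\mathcal EX_a}{2\gamma_a}\Big)^{\epsilon_a}.\tag{A.5}
$$

For $a\in\mathcal A$, Lemma 3(ii) gives
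$$
\mathcal EX_a=2\epsilon_a\omega_a/\gamma_a\in\mathbb K\setminus\{0\},\qquad \partial_kX_a=u_{ak}\,\mathcal EX_a\in\mathbb K .\tag{A.6}
$$
In particular, $\mathcal ES\in\mathbb K$. Taking the logarithmic derivative of the product identity in (A.5) with respect to $\mathcal E$, we obtain
$$
\sum_{a\in\mathcal A}\epsilon_a\frac{\mathcal EX_a}{X_a}\in\mathbb K .\tag{A.7}
$$

We claim that $X_a\in\mathbb K$ for every $a\in\mathcal A$. Suppose not, and let $\mathbb L=\mathbb K(X_a:a\in\mathcal A)$. By (A.6), this field is closed under each $\partial_k$. Consider the vectors $(\delta X_a)_{a\in\mathcal A}$, where $\delta$ ranges over the derivations of $\mathbb L$ that vanish on $\mathbb K$. They form an $\mathbb L$-linear space $\mathcal V$. It is nonzero, because an element of $\mathbb F$ outside $\mathbb K$ is transcendental over $\mathbb K$.

If $\delta$ is such a derivation, so is $\partial_k\delta-\delta\partial_k$, and by (A.6) its value at $X_a$ is $\partial_k(\delta X_a)$. Hence $\mathcal V$ is closed under coordinatewise application of $\partial_k$. Let $(c_a)$ be a row of the reduced echelon basis of $\mathcal V$. The vector $(\partial_kc_a)$ belongs to $\mathcal V$ and vanishes at every pivot position, so it is zero. We have thus found a derivation $\delta$ that vanishes on $\mathbb K$ and has real values $\delta X_a=c_a$, not all zero.

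Applying $\delta$ to (A.7) $N$ times gives
$$
\sum_{a\in\mathcal A}\epsilon_a\frac{\mathcal EX_a}{X_a}\Big(\frac{c_a}{X_a}\Big)^N=0,\qquad N=1,2,\dots
$$
All the coefficients $\epsilon_a\mathcal EX_a/X_a$ are nonzero. By the nonsingularity of Vandermonde matrices, $c_a/X_a=c_b/X_b\ne0$ for some distinct $a,b\in\mathcal A$. Then $X_b$ is a constant multiple of $X_a$, and (A.6) gives $u_a=u_b$. This contradicts the definition of $\mathcal A$ and proves the claim.

By (A.5), both $S$ and $\exp(S)$ now belong to $\mathbb K$. Their restrictions to a generic line through the origin are algebraic power series in one variable. They can therefore be regarded as meromorphic functions $S$ and $R$ on a compact Riemann surface, with $dS=dR/R$. If $S$ were nonconstant, it would have a pole, and $dS$ would have a pole of order at least two there. But $dR/R$ has only simple poles. Thus $S$ is constant on a generic line, and $S(0)=0$ gives $S=0$.

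The quadratic term of $S$, as a series in $e$, is $|e|^2-|Dg(0)e|^2$. Hence $Dg(0)$ is orthogonal. ∎

### A.3 Proof of Lemma 2

We return to smooth functions. The case $n=1$ is immediate, so let $n\ge2$. Write $e=(x,w)$, where $x=e_j$ and $w$ collects the other coordinates, and split $z$ in the same way. Put $G(w)=\Psi(0,w)$, $p_{-j}(w)=\prod_{i\ne j}p_i(w_i)$, and $\ell_{-j}(w)=\sum_{i\ne j}\ell_i(w_i)$.

*Near the origin.* By hypothesis, $\psi_j'(0)$ and $\tilde\psi_j'(0)$ are parallel, and the remaining tangent vectors of the two structures span the same hyperplane. By (A.3), near the origin $g$ maps $\{0\}\times\mathbb R^{n-1}$ into itself and $\mathbb R\times\{0\}$ into itself. Write $g(0,w)=(0,\zeta(w))$ for $w$ in a neighborhood $W$ of zero. Let
$$
J=\{x\in\mathbb R: g(x,0)\in\mathbb R\times\{0\}\},
$$
and write $g(x,0)=(\eta(x),0)$ for $x\in J$. The set $J$ is closed and contains a neighborhood of zero. Additivity gives
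$$
g(x,w)=(\eta(x),\zeta(w)),\qquad x\in J,\ w\in W.\tag{A.8}
$$
Using this in (3.3) at $x=0$, we find a constant $c>0$ such that
$$
\tilde p_{-j}(\zeta(w))\,|\det D\zeta(w)|=c\,p_{-j}(w),\qquad w\in W.\tag{A.9}
$$

*The set $J$ is open.* Let $x_0\in J$ and $y_0=\psi_j(x_0)=\tilde\psi_j(\eta(x_0))$. Pass to a linear chart at $y_0$. By (3.3), the two structures induce the same density $\rho$ and the same function $L$ in this chart. For $y$ near $y_0$ and $w$ in a small ball around zero, define linear forms in $v\in\mathbb R^n$ by
$$
A_{y,w}(v)=\nabla L(y+G(w))^\top v,\qquad B_{y,w}(v)=\frac{\rho(y+G(w))\det[v:DG(w)]}{p_{-j}(w)} .
$$
At $y=\psi_j(x)$ and $v=\psi_j'(x)$, their values are $\ell_j'(x)$ and $\pm p_j(x)$. At $y=\tilde\psi_j(x)$ and $v=\tilde\psi_j'(x)$, their values are $\tilde\ell_j'(x)$ and $\pm c\,\tilde p_j(x)$, by (A.9) and the identity $G(w)=\tilde\Psi(0,\zeta(w))$. The signs are locally constant. Thus the tangent vectors of both curves solve the linear system
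$$
A_{y,w}(v)=A_{y,0}(v),\qquad B_{y,w}(v)=B_{y,0}(v)\qquad\text{for all } w \text{ in the ball}.\tag{A.10}
$$

At $y=y_0$, the solution space of (A.10) is one-dimensional. To see this, it suffices to show that a solution with $B_{y_0,0}(v)=0$ is zero. For such a solution, $\det[v:DG(w)]=0$ for all $w$, so $v=DG(w)\kappa(w)$ for a smooth vector function $\kappa$. Since $L(y_0+G(w))=\ell_j(x_0)+\ell_{-j}(w)$,
$$
A_{y_0,w}(v)=\sum_{i\ne j}\ell_i'(w_i)\kappa_i(w).
$$
This vanishes at $w=0$, and hence identically by (A.10). Differentiating at zero gives $\ell_i''(0)\kappa_i(0)=0$ for each $i\neq j$. Therefore $v=0$.

Choose $n-1$ equations of (A.10) that are independent at $y_0$. They define a smooth field of lines near $y_0$. Both $\psi_j$ and $\tilde\psi_j$ are regular integral curves of this field through $y_0$. By uniqueness for ordinary differential equations, their images coincide near $y_0$. Thus $J$ is open, and so $J=\mathbb R$.

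*Conclusion.* The same argument applies to $g^{-1}$, so $\eta$ is a diffeomorphism of $\mathbb R$. By construction, $\psi_j=\tilde\psi_j\circ\eta$. Equations (3.3), (A.8), and (A.9) give $\ell_j=\tilde\ell_j\circ\eta$ and $p_j=c\,(\tilde p_j\circ\eta)|\eta'|$. Integration gives $c=1$. ∎

### A.4 Proof of Theorem 1

Take an observationally equivalent structure and put $z=k(e)$, where $k=\tilde f^{-1}\circ f$. All distributions below refer to the first regime, in which both $e$ and $z$ are standard normal.

*Step 1: The variances.* Choose $c_2,\dots,c_M$ so that the numbers $\gamma_i=\sum_{m\ge2}c_m(1-1/\lambda_{mi})$ coincide only for equal profiles and vanish only for $i\in O$. This excludes finitely many hyperplanes. Define $\tilde\gamma_i$ with the same coefficients.

By (3.2), $\sum_i\gamma_ie_i^2-\sum_i\tilde\gamma_iz_i^2$ is constant. Comparing characteristic functions gives
$$
\prod_i(1-\mathrm i\tau\gamma_i)=\exp(\mathrm i\tau c)\prod_i(1-\mathrm i\tau\tilde\gamma_i)
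$$
for a real constant $c$ and all real $\tau$. Hence $c=0$, and the $\tilde\gamma_i$ are a permutation of the $\gamma_i$. After reordering the second structure,
$$
\ell(e)=\ell(z),\qquad\text{where }\ \ell(e)=\tfrac12\sum_i\gamma_ie_i^2.\tag{A.11}
$$

*Step 2: Removing the homoskedastic shocks.* Let $I$ be the complement of $O$. It is nonempty because $d\ge2$ and the profile of shock $j$ is not shared. The critical set of $\ell$ is $\{e_I=0\}$, so $k$ maps this set onto itself. Write $k(0,e_O)=(0,k_O(e_O))$.

On this set, $Dk$ is block triangular. Differentiating (A.11) twice shows that the block $\partial z_I/\partial e_I$ preserves the nonsingular quadratic form $\sum_{i\in I}\gamma_ie_i^2$, so its determinant is $\pm1$. The change of variables formula for $k$, evaluated at $e_I=0$, then shows that $k_O$ preserves the standard normal distribution. Since $f(0,e_O)=\tilde f(0,k_O(e_O))$, the random vectors $f(0,e_O)$ and $\tilde f(0,z_O)$ have the same law. If $O$ is empty, this says that $\mu=\tilde\mu$.

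Put $\Psi(e_I)=\sum_{i\in I}\psi_i(e_i)$, and define $\tilde\Psi$ similarly. Both maps are embeddings with closed images. We have two decompositions into independent summands,
$$
(y,\ell(e))=(\Psi(e_I),\ell(e))+(f(0,e_O),0)=(\tilde\Psi(z_I),\ell(z))+(\tilde f(0,z_O),0).
$$
By Assumption 2 and continuity, the common characteristic function of the second summands can be cancelled. The first summands thus have the same law, and hence the same support.

It follows that $\Psi$ and $\tilde\Psi$ have the same image, and that $g=\tilde\Psi^{-1}\circ\Psi$ preserves both $\ell$ and the standard normal distribution. In other words, $(\Psi,\tilde\Psi)$ is a Gaussian matched pair.

*Step 3: The case $j\in O$.* Here $O=\{j\}$. Since $f$ is bijective, every $y$ is in exactly one way the sum of a point in the image of $\Psi$ and a point in $f(\{e_I=0\})$. By Step 2, both sets are the same for the two structures. Hence $f(0,e_j)=\tilde f(0,z_j)$, that is, $z_j=k_O(e_j)$.

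A diffeomorphism of $\mathbb R$ that preserves $N(0,1)$ is $x\mapsto\pm x$. Thus $z_j=\pm e_j$ and $\mu+\psi_j(x)=\tilde\mu+\tilde\psi_j(\pm x)$. Setting $x=0$ gives $\mu=\tilde\mu$, so the curves agree as required.

*Step 4: The case $j\in I$.* The matrix $Q=Dg(0)$ satisfies $Q^\top\Gamma Q=\Gamma$, where $\Gamma=\operatorname{diag}(\gamma_i:i\in I)$. By Lemma 1 it is orthogonal, so it commutes with $\Gamma$. Since $\gamma_j$ is a simple eigenvalue, Lemma 2 applies. The resulting map $\eta$ preserves $N(0,1)$, so $\eta(x)=\pm x$, and $\psi_j=\tilde\psi_j\circ\eta$.

It remains to show that $z_j=\eta(e_j)$ everywhere. The characteristic function of $(\psi_j(e_j),\gamma_je_j^2/2)$ at $(\theta,\tau)$ is the value at $\sigma=1-\mathrm i\tau\gamma_j$ of
$$
\chi_\theta(\sigma)=(2\pi)^{-1/2}\int\exp\{\mathrm i\theta^\top\psi_j(x)-\sigma x^2/2\}\,dx .
$$
This function is analytic for $\operatorname{Re}\sigma>0$, and $\sqrt\sigma\,\chi_\theta(\sigma)\to1$ as $\sigma\to+\infty$. For each $\theta$, its zeros are therefore isolated.

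We may thus cancel the contribution of shock $j$ from the characteristic function of $(y,\ell(e))$ in both structures. Hence $y-\psi_j(e_j)$ and $y-\tilde\psi_j(z_j)$ have the same law. Equality of their supports gives
$$
f(\{e_j=0\})=\tilde f(\{z_j=0\}).
$$
Any $y=f(e)$ is consequently the sum of $\tilde\psi_j(\eta(e_j))$ and a point of $\tilde f(\{z_j=0\})$. Since $\tilde f$ is injective, $z_j=\eta(e_j)=\pm e_j$. ∎

### A.5 Proof of Proposition 1

For (i), take a linear structure and rotate the coordinates $e_i,e_j$ by $\pi/4$. This preserves every $N(0,\Lambda_m)$ and gives another linear structure, none of whose shocks is $\pm e_j$.

For (ii), put $\gamma_k=1-1/\lambda_{2k}$ and $r=\gamma_ie_i^2+\gamma_je_j^2$. This is a definite quadratic form. Let $\phi$ be the bivariate standard normal density, and let $\chi$ be a smooth compactly supported function that equals one near zero. The planar vector field
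$$
Y=\frac{\chi(r)}{\phi(e_i,e_j)}\,(\gamma_je_j,\,-\gamma_ie_i)
$$
has compact support and satisfies $Y^\top\nabla r=0$ and $\operatorname{div}(\phi Y)=0$. Its flow therefore preserves $r$ and $N(0,I_2)$, and hence the law of $(e_i,e_j)$ in both regimes.

Let $k$ be the flow at a small nonzero time, extended by the identity in the other coordinates. Then $\tilde f=f\circ k^{-1}$ has the stated form and generates the same regime densities. We have $z=e$ when $|e_i|$ is large, whereas $z_j\ne e_j$ at some points. No coordinate of $z$ is therefore a function of $e_j$ alone. ∎

### A.6 Proof of Proposition 2

Since $q_1\ne q_2$ and the weights differ, the two observed mixtures are linearly independent. The regime densities of the two structures thus span the same space. We can write $\tilde q_m=C_{m1}q_1+C_{m2}q_2$ for a nonsingular matrix $C$ with unit row sums.

By (3.2), $q_2/q_1=c\exp(L)$, where $c>0$ and $L$ is a nonzero quadratic form in $e$. Similarly, $\tilde q_2/\tilde q_1=\tilde c\exp(\tilde L)$. The range of the first ratio is $(0,\infty)$, $[c,\infty)$, or $(0,c]$, and similarly for the second. The Möbius transformation defined by $C$ maps the first range onto the second. As a homeomorphism of the projective line, it maps the omitted endpoints onto the omitted endpoints.

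If the first range is $(0,\infty)$, the transformation permutes $0$ and $\infty$. Since the rows of $C$ sum to one, $C$ is a permutation matrix, as required.

Otherwise, relabel the regimes in both structures, rescaling the shocks accordingly, so that the ranges are $[c,\infty)$ and $[\tilde c,\infty)$. The transformation then fixes $\infty$ and maps $c$ to $\tilde c$. Hence $\tilde q_1=q_1$ and
$$
\exp(\tilde L)-1=\kappa\{\exp(L)-1\}
$$
for some $\kappa>0$. Suppose that $\kappa\ne1$. By interchanging the structures, we may assume that $\kappa>1$. The distribution functions of $L$ and $\tilde L$ under $q_1$ satisfy
$$
F(l)=\tilde F\big(\log\{1+\kappa(\exp l-1)\}\big),\qquad l>0.\tag{A.12}
$$

Regard $L$ as a positive definite form in the $n\ge1$ coordinates on which it depends. Then
$$
F(l)^2=\Big(\frac l{2\pi}\Big)^n\Big(\int_{\{L(e)\le1\}}\exp(-l|e|^2/2)\,de\Big)^2 .
$$
The right side is an entire function of $l$ whose absolute value tends to infinity as $l\to-\infty$. The same is true for $\tilde F^2$.

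The square of (A.12) therefore extends analytically to all real $l>l_0=\log(1-1/\kappa)$. As $l\downarrow l_0$, its left side stays bounded and its right side does not. This contradiction gives $\kappa=1$. Thus $\tilde L=L$, so $\tilde q_2$ is proportional to $q_2$, and hence equal to it. ∎

### A.7 Proof of Theorem 2

The function $\log(q_2/q_1)$ has a nondegenerate critical point at $f(0)$. In any observationally equivalent structure, each $\tilde\ell_i$ therefore has a nondegenerate critical point at the corresponding value of $z_i$. Move these values to zero, and subtract constants from the curves and from the functions $\ell_i,\tilde\ell_i$. The two structures then form a matched pair with $n=d$ and with the densities of the first regime.

Suppose that the index $j\le d$ is unpaired. Fix a coordinate $k$ and put $u=\psi_{jk}'/\ell_j'$. By Lemma 3(ii), both
$$
u(x_j)=u_{jk}\qquad\text{and}\qquad (u'/\ell_j')(x_j)=\mathcal Eu_{jk}/\omega_j
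$$
belong to $\mathbb K$. On a generic line $\xi=s\xi_0$, they are algebraic over $\mathbb R(s)$ and hence algebraically dependent over $\mathbb R$. On such a line, $x_j$ is a power series in $s$ with a nonzero linear term. Inverting this series gives (3.4). Thus every unpaired shock is algebraic.

A shock that is not algebraic is therefore paired. By Lemma 3(i), it satisfies the hypothesis of Lemma 2 after the second structure is reordered. If $d-1$ shocks satisfy this hypothesis, so does the remaining one.

For each such shock, Lemma 2 shows that $\psi_j(e_j)$ and $\tilde\psi_j(z_j)$ have the same law in the first regime. Their characteristic function is a factor of that of $q_1$, so it is nonzero on a dense set and can be cancelled. The support argument in Step 4 of Section A.4 then gives $z_j=\eta(e_j)$, where $\eta$ is a diffeomorphism of $\mathbb R$. ∎
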